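\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\uY}{\underline Y}
\newcommand{\oY}{\overline Y}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal symbol regularity on $\mathrm{SL}(2,\R)$]{Optimal symbol regularity for pseudo-differential operators on functions of fixed $K$-types on $\mathrm{SL}(2,\R)$}
\author{Claude}
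\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how regular a symbol must be for its pseudo-differential operator to be bounded on the $L^p$ functions of type $(m,n)$ on $\mathrm{SL}(2,\R)$. Regularity is measured by a modulus of continuity in the space variable and a Sobolev exponent in the spectral variable. Our condition on this pair is necessary and sufficient, endpoints included, for every $1<p<\infty$ and all $m,n$. It improves a theorem of Rana and Ruzhansky, which requires $p\ne2$, $m=n$ and two derivatives in each variable. We also prove a multiplier theorem of Wr\'obel's type, and the $L^2$-boundedness of pseudo-differential operators on rank one symmetric spaces.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Pseudo-differential operators on $\R^d$ with symbols in H\"ormander's class $S^0_{1,0}$ are bounded on $L^p$ for $1<p<\infty$, and far less smoothness is enough. For symbols that are smooth in the frequency variable, Coifman and Meyer \cite{CM} showed that a modulus of continuity $\omega$ in the space variable guarantees boundedness exactly when $\sum_j\omega(2^{-j})^2<\infty$. Symbols with limited smoothness in both variables were studied by Marschall \cite{Ma}, among others. In this article we settle the corresponding problem for functions of fixed $K$-types on $G=\mathrm{SL}(2,\R)$, where $K=\mathrm{SO}(2)$. These include the radial sections of line bundles over the Poincar\'e upper half plane.

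On symmetric spaces of noncompact type, an $L^p$ multiplier must extend holomorphically to a tube when $p\neq2$ \cite{CS}. Sufficient conditions were given by Stanton and Tomas \cite{ST}, Anker \cite{An}, Ionescu \cite{Io} and Wr\'obel \cite{Wr}. Ricci and Wr\'obel \cite{RW} treated multipliers for functions of type $(n,n)$ on $G$, where the tube is the strip
\[
S_p=\{\lambda\in\C:|\Im\lambda|\le|2/p-1|\}.
\]
Symbols that depend on the space variable were introduced in rank one by Pusti and Rana \cite{PR}, who proved $L^p$-boundedness for $p\ne2$ and partial results for $p=2$. The closest result to ours is the main theorem of Rana and Ruzhansky. The notation is explained in Section \ref{s:pre}.

\begin{theorem}[{\cite[Theorem 3.2]{RR}}]\label{t:RR}
Let $p\in(1,\infty)\setminus\{2\}$. Let $\sigma(x,\lambda)$ be $K$-biinvariant in $x$, bounded on the discrete spectrum, and even and holomorphic in $\lambda\in S_p^\circ$. Suppose that $\sigma(\bar va_t,\lambda)$ is smooth in $(t,\lambda)$ and
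\[
|\partial_t^l\partial_\lambda^k\sigma(\bar va_t,\lambda)|\le C(1+|\lambda|)^{-k},\qquad k,l\in\{0,1,2\},
\]
for all $\lambda\in S_p$, $t\in\R$ and all lower triangular unipotent $\bar v$. Then $\Psi_\sigma$ is bounded on $L^p(G)_{n,n}$.
\end{theorem}

That paper closes with three problems: to treat the types $(m,n)$ with $m\ne n$, to find an analogue of Wr\'obel's multiplier theorem, and to prove $L^2$-boundedness, on $G$ and on rank one symmetric spaces. We solve all three and find the optimal form of Theorem \ref{t:RR}. For example, consider the symbols that are H\"older continuous of order $r\in(0,1]$ in $t$ and have $s>1/2$ derivatives in $\lambda$, in the $L^2$ sense. All of them give bounded operators on $L^p(G)_{m,n}$ if and only if
\[
s>\max\Big\{\frac1p,\,1-\frac2p\Big\}\qquad\text{and}\qquad r+s>\frac2p-\frac12 .
\]
Theorem \ref{t:main} gives the answer for an arbitrary modulus of continuity. When $p<2$ and $s\le 2/p-1/2$, the condition of Coifman and Meyer is no longer sufficient, and a stronger one takes its place.

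The proof in \cite{RR} rests on transference and on the Iwasawa decomposition. We work instead with the radial variable alone. Shifting the contour of integration, as in \cite{ST,Io}, reduces $\Psi_\sigma$ to an oscillatory integral operator on a half line. We split this operator into a part near the diagonal and a part of Hardy type, as is customary for Hankel multipliers; see Garrig\'os and Seeger \cite{GS}. The first part is handled by the Euclidean methods of \cite{CM,Ma}. The main new step is in the second part, where a telescoping argument trades regularity in $t$ for regularity in $\lambda$ without loss. The exponents $2/p-1/2$ and $1-2/p$ also occur for Stein's square function in the plane; see \cite{Ca,Ki}.

Section \ref{s:pre} collects background material and Section \ref{s:main} states the results. Sections \ref{s:sph} and \ref{s:real} reduce the problem to a model operator, which is estimated in Sections \ref{s:diag} and \ref{s:off}. Section \ref{s:nec} proves necessity. Sections \ref{s:mult} and \ref{s:sym} treat multipliers and symmetric spaces.

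\section{Preliminaries}\label{s:pre}

\subsection{Generalities}
We fix $p\in(1,\infty)$, $s>1/2$ and an integer $L>s+3$, and put
\[
\theta=\frac2p-1,\qquad\gamma=|\theta|<1,\qquad\delta=\frac2p-\frac12-s,\qquad \br v=1+|v|.
\]
Implicit constants may depend on $p,s,m,n$ and on the modulus $\omega$ below. The Fourier transform is $\mathcal Ff(\lambda)=\int e^{-i\lambda v}f(v)\,dv$.

Let $\psi_0:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\chi=1-\psi_0$ and $\psi_j(\lambda)=\psi_0(2^{-j}\lambda)-\psi_0(2^{1-j}\lambda)$ for $j\ge1$. Put $\tilde\psi_j=\psi_{j-1}+\psi_j+\psi_{j+1}$, with $\psi_{-1}=0$.

A \emph{modulus} is a nondecreasing function $\omega:(0,1]\to(0,1]$ such that $\omega(1)=1$ and $\omega(h)/h$ is nonincreasing. We write $\omega_j=\omega(2^{-j})$. Then
\begin{equation}\label{e:mod}
\omega_j\min\{1,2^jh\}\le\omega(h).
\end{equation}

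\subsection{Functions of type $(m,n)$}
Let $a_t=\operatorname{diag}(e^t,e^{-t})$, and let $e_n$ be the character of $K$ that sends the rotation by $\vartheta$ to $e^{in\vartheta}$. Fix integers $m,n$ of equal parity. A function on $G$ has type $(m,n)$ if $f(k_1xk_2)=e_m(k_1)f(x)e_n(k_2)$ for $k_1,k_2\in K$. The space of $L^p$ functions of this type is denoted by $L^p(G)_{m,n}$.

We identify $f$ with the function $F(t)=\Delta(t)^{1/2}f(a_t)$ on $\R_+$, where $\Delta(t)=2\sinh2t$. By the integration formula for the Cartan decomposition,
\[
\|f\|_{L^q(G)}=\|F\|_{(q)}:=\|\Delta^{1/q-1/2}F\|_{L^q(\R_+)} .
\]
Let $\Omega$ be the Casimir element. By the formula for its radial part \cite[Theorem 13.1]{Ba}, the operator $-4\Omega-1$ becomes
\[
\mathcal H=-\frac{d^2}{dt^2}+V,\qquad V(t)=\frac{\alpha^2-1/4}{\sinh^2t}-\frac{\beta^2-1/4}{\cosh^2t},\qquad\alpha=\frac{|m-n|}2,\quad\beta=\frac{|m+n|}2 .
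\]

\subsection{Spherical analysis}
Put $\rho=\alpha+\beta+1$ and $\Delta_{\alpha,\beta}(t)=(2\sinh t)^{2\alpha+1}(2\cosh t)^{2\beta+1}$. The Jacobi function $\varphi_\lambda$ is the even solution of
\begin{equation}\label{e:jac}
(\Delta_{\alpha,\beta}\varphi')'=-(\lambda^2+\rho^2)\Delta_{\alpha,\beta}\varphi,\qquad\varphi(0)=1.
\end{equation}
The function $U(t,\lambda)=\Delta_{\alpha,\beta}(t)^{1/2}\varphi_\lambda(t)$ solves $\mathcal HU=\lambda^2U$. It is even and entire in $\lambda$, and real for real $\lambda$. Let $\mathcal D$ be the space of functions $\Delta_{\alpha,\beta}^{1/2}g$ with $g\in C_c^\infty(\R)$ even. For $F\in\mathcal D$ put $\widehat F(\lambda)=\int_0^\infty F(t)U(t,\lambda)\,dt$. We use three facts from \cite[Section 2]{Ko2} and \cite{Ko1}.

\emph{Expansion at infinity.} For $\lambda\notin i\Z$,
\begin{equation}\label{e:HC}
U(t,\lambda)=c(\lambda)E(t,\lambda)+c(-\lambda)E(t,-\lambda),\qquad c(\lambda)=\frac{2^{\rho-i\lambda}\Gamma(\alpha+1)\Gamma(i\lambda)}{\Gamma\big(\frac{i\lambda+\rho}2\big)\Gamma\big(\frac{i\lambda+\alpha-\beta+1}2\big)} .
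\end{equation}
Here $E(t,\lambda)=e^{i\lambda t}b(t,\lambda)$ is the solution of $\mathcal HE=\lambda^2E$ with $b=\sum_{k\ge0}b_k(\lambda)e^{-2kt}$ and $b_0=1$.

\emph{Inversion.} Let $\Gamma_{m,n}$ be the set of positive numbers of the form $\beta-\alpha-1-2l$, $l=0,1,\dots$. It is a finite set of integers. For $\kappa\in\Gamma_{m,n}$ the function $U(\cdot,i\kappa)$ is square integrable, and with $d_\kappa=\|U(\cdot,i\kappa)\|_2^{-2}$,
\begin{equation}\label{e:inv}
F(t)=\frac1{4\pi}\int_\R\widehat F(\lambda)U(t,\lambda)|c(\lambda)|^{-2}d\lambda+\sum_{\kappa\in\Gamma_{m,n}}d_\kappa\widehat F(i\kappa)U(t,i\kappa).
\end{equation}
The corresponding Plancherel formula holds.

\emph{Paley--Wiener theorem.} The functions $\widehat F$, with $F\in\mathcal D$ vanishing for $t>r$, are exactly the even entire functions that are $O(\br\lambda^{-k}e^{r|\Im\lambda|})$ for every $k$.

\subsection{H\"ormander norms of symbols}
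For a function $g$ on $\R$ put
\[
\|g\|_{s,j}=\|(\psi_jg)(2^j\,\cdot)\|_{H^s(\R)}.
\]
If
\begin{equation}\label{e:phi}
|\phi^{(k)}|\le C_02^{-jk}\quad\text{on }\supp\tilde\psi_j,\qquad 0\le k\le L,
\end{equation}
then $\|\phi g\|_{s,j}\lesssim C_0\|g\|_{s,j}$ and $\|e^{iv\,\cdot}\phi\|_{s,j}\lesssim C_0\br{2^jv}^s$. For a function $\tau(t,\lambda)$ of two real variables we write $\tau(t)=\tau(t,\cdot)$ and
\[
N(\tau)=\sup_{t,j}\|\tau(t)\|_{s,j},\qquad O_j(\tau;h)=\sup_{|t-t'|\le h}\|\tau(t)-\tau(t')\|_{s,j},\qquad\epsilon_j(\tau)=O_j(\tau;2^{-j}).
\]

A \emph{symbol} is a measurable function $\sigma$ on $G\times(S_p\cup i\Gamma_{m,n})$ that is $K$-biinvariant in $x$ and, as a function of $\lambda$, is even and continuous on $S_p$ and holomorphic in $S_p^\circ$. For $p=2$ the strip is $\R$ and no holomorphy is required. We write $\sigma(t,\lambda)=\sigma(a_t,\lambda)$ for $t>0$, and $\sigma^y(t,\lambda)=\sigma(t,\lambda+iy)$. The Banach spaces of symbols $\Sigma_p^s$ and $\Sigma_p^{s,\omega}$ are defined by the norms
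\[
\|\sigma\|_{\Sigma_p^s}=\sup_{|y|\le\gamma}N(\sigma^y)+\sup_{G\times i\Gamma_{m,n}}|\sigma|,\qquad
\|\sigma\|_{\Sigma_p^{s,\omega}}=\|\sigma\|_{\Sigma_p^s}+\sup_{|y|\le\gamma,\ j\ge0,\ 0<h\le1}\frac{O_j(\sigma^y;h)}{\omega(h)} .
\]
Since $s>1/2$, these symbols are bounded.

\section{Main results}\label{s:main}

For $F\in\mathcal D$ we define
\[
\Psi_\sigma F(t)=\frac1{4\pi}\int_\R\sigma(t,\lambda)\widehat F(\lambda)U(t,\lambda)|c(\lambda)|^{-2}d\lambda+\sum_{\kappa\in\Gamma_{m,n}}d_\kappa\,\sigma(t,i\kappa)\widehat F(i\kappa)U(t,i\kappa).
\]
For $m=n$ this is the operator of \cite{RR}, since both are obtained by inserting $\sigma$ in the spectral decomposition of $\Omega$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $1<p<\infty$, let $m,n$ have equal parity, let $s>1/2$ and let $\omega$ be a modulus. Put $\delta=2/p-1/2-s$. The operator $\Psi_\sigma$ is bounded on $L^p(G)_{m,n}$ for every $\sigma\in\Sigma_p^{s,\omega}$ if and only if
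\begin{equation}\label{e:s}
s>\max\{1/p,\ 1-2/p\}
\end{equation}
and
\begin{equation}\label{e:om}
\begin{cases}
\ \sum_j\omega(2^{-j})^2<\infty&\text{when }\delta<0,\\[2pt]
\ \sup_j\,j\,\omega(2^{-j})<\infty&\text{when }\delta=0,\\[2pt]
\ \sum_j\big(2^{j\delta}\omega(2^{-j})\big)^{p'}<\infty&\text{when }\delta>0.
\end{cases}
\end{equation}
In that case $\|\Psi_\sigma\|_{L^p\to L^p}\lesssim\|\sigma\|_{\Sigma_p^{s,\omega}}$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Taking $\omega(h)=h^r$ gives the statement in the introduction. In particular $s=1$ and $r=1/2$ suffice for all $1<p<\infty$.
\item The symbols of Theorem \ref{t:RR} lie in $\Sigma_p^{2,\omega}$ with $\omega(h)=h$. Only the case $\bar v=e$ of the hypothesis is needed to see this.
\item The cases $\delta\ge0$ occur only for $p<2$. For $p=2$ the criterion is that of Coifman and Meyer, for every $s>1/2$.
\end{enumerate}
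\end{remark}

When $\delta<0$ the proof uses only the oscillation of the symbol at the uncertainty scale.

\begin{theorem}\label{t:rough}
Let $1<p<\infty$ and $s>\max\{1/2,\,2/p-1/2,\,1-2/p\}$. Then, on $L^p(G)_{m,n}$,
\[
\|\Psi_\sigma\|\lesssim\|\sigma\|_{\Sigma_p^s}+\sup_{|y|\le\gamma}\Big(\sum_j\epsilon_j(\sigma^y)^2\Big)^{1/2}.
\]
\end{theorem}

For $1<p<\infty$ this contains the theorem of \cite{RR} on rough symbols of negative order, for which $\epsilon_j$ decays geometrically. Next comes the analogue of \cite[Theorem 1.3]{Wr}, here with a converse.

\begin{theorem}\label{t:mult}
Let $p\in(1,\infty)\setminus\{2\}$ and $s>\max\{1/2,\gamma\}$. Let $\sigma$ be independent of $x$, and even, bounded and holomorphic in $S_p^\circ$, with arbitrary values on $i\Gamma_{m,n}$. Suppose that $\|\sigma^y\|_{s,j}$ is bounded for $|y|<\gamma$ and $j\ge j_0$, for some $j_0$. Then $\Psi_\sigma$ is bounded on $L^p(G)_{m,n}$ if and only if the boundary function $\sigma(\cdot+i\gamma)$ is a Fourier multiplier of $L^p(\R)$.
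\end{theorem}

Finally, let $\X$ be a rank one symmetric space of noncompact type. Let $\mathcal L$ be its positive Laplacian, with spectrum $[\rho_\X^2,\infty)$, and let $D=(\mathcal L-\rho_\X^2)^{1/2}$. For $\sigma:\X\times\R\to\C$ even in $\lambda$, the operator of \cite{PR} is, up to a constant, $\Psi_\sigma f(x)=(\sigma(x,D)f)(x)$. We define $N(\sigma)$ and $\epsilon_j(\sigma)$ as before, using the Riemannian distance. No $K$-invariance is assumed in the next result.

\begin{theorem}\label{t:sym}
For $s>1/2$ we have $\|\Psi_\sigma\|_{L^2(\X)\to L^2(\X)}\lesssim N(\sigma)+\big(\sum_j\epsilon_j(\sigma)^2\big)^{1/2}$.
\end{theorem}

\section{Properties of spherical functions}\label{s:sph}

Fix $\gamma'\in(\gamma,1)$ and put $\mathcal O=\{|\Im\lambda|<\gamma'+|\Re\lambda|\}$. Each $\lambda\in S_p$ is the centre of a disc in $\mathcal O$ of radius $\simeq\br\lambda$, so Cauchy's estimates turn bounds on $\mathcal O$ into symbol estimates on $S_p$.

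Since $\alpha\pm\beta\in\Z$, the zeros and poles of $c$ lie in $i\Z$. At $0$, the function $c$ has either a simple pole or a finite nonzero value. Hence $1/c(\lambda)$, $\lambda c(\lambda)$ and $\mathcal R(\lambda)=c(\lambda)/c(-\lambda)$ are holomorphic in $\mathcal O$. By the duplication formula and Stirling's formula,
\begin{equation}\label{e:c}
|c(\lambda)|\simeq|\lambda|^{-\alpha-1/2},\qquad\lambda\in\mathcal O,\ |\lambda|\ge1 .
\end{equation}
Thus $\mathcal R$ is bounded in $\mathcal O$. Also $|\mathcal R|=1$ on $\R$. We shall work with
\begin{equation}\label{e:J}
J(t,\lambda):=\frac{U(t,\lambda)}{c(-\lambda)}=\mathcal R(\lambda)E(t,\lambda)+E(t,-\lambda).
\end{equation}

\begin{lemma}\label{l:b}
The function $b$ is holomorphic for $\Re t>0$ and $\lambda\in\mathcal O$, and
\[
|b(t,\lambda)-1|\le\exp\Big(\frac{C}{\br\lambda(e^{2\Re t}-1)}\Big)-1 .
\]
\end{lemma}

\begin{proof}
We have $V=\sum_{l\ge1}v_le^{-2lt}$ with $|v_l|\lesssim l$. The equation $b''+2i\lambda b'=Vb$ gives
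\[
4k(k-i\lambda)b_k=\sum_{l=1}^kv_lb_{k-l}.
\]
For $\lambda\in\mathcal O$ and $k\ge1$ we have $|k-i\lambda|\ge|\Re\lambda|$ and $2|k-i\lambda|\ge1-\gamma'$, so $|k-i\lambda|\gtrsim\br\lambda$. Hence $k|b_k|\le C\br\lambda^{-1}\sum_ll|b_{k-l}|$. The Taylor coefficients of $\exp(C\br\lambda^{-1}x/(1-x))$ satisfy this recursion with equality, so they dominate $|b_k|$. Take $x=e^{-2\Re t}$.
\end{proof}

Let $\mathcal A$ be the class of functions $A(t,\lambda)$ on $\R_+\times\R$ such that, for all $k\geq0$,
\[
|\partial_\lambda^kA|+|t\partial_t\partial_\lambda^kA|\le C_k\min\{1,t\br\lambda\}^{1/2}\br\lambda^{-k}.
\]

\begin{lemma}\label{l:amp}
For $|y|\le\gamma$ there are $A_0,A_\pm\in\mathcal A$, with constants independent of $y$, such that
\[
\chi(t)e^{yt}E(t,\lambda+iy)=e^{i\lambda t}A_0(t,\lambda),\qquad e^{-|y|t}J(t,\lambda+iy)=\sum_\pm e^{\pm i\lambda t}A_\pm(t,\lambda).
\]
\end{lemma}

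\begin{proof}
Apply Cauchy's estimates to Lemma \ref{l:b}, using a disc of radius $t/2$ in the first variable. Where $t\br\lambda\ge1$, they show that $b(t,\pm(\lambda+iy))$ satisfies the inequalities defining $\mathcal A$. This proves the first claim.

Let $\zeta=\psi_0(t\sqrt{1+\lambda^2})$. By \eqref{e:J},
\[
e^{-|y|t}J(t,\lambda+iy)=e^{i\lambda t}e^{-(|y|+y)t}\mathcal R(\lambda+iy)b(t,\lambda+iy)+e^{-i\lambda t}e^{(y-|y|)t}b(t,-\lambda-iy).
\]
After multiplication by $1-\zeta$ this has the required form.

On $\supp\zeta$ we have $t\br\lambda\le3$. Since $\Delta_{\alpha,\beta}$ increases, \eqref{e:jac} gives $|\varphi_\lambda'(t)|\le|\lambda^2+\rho^2|\int_0^t|\varphi_\lambda|$. So $|\varphi_\lambda|+|t\varphi_\lambda'|\lesssim1$ for complex $\lambda$ with $t\br\lambda\lesssim1$. By \eqref{e:c}, $|J|+|t\partial_tJ|\lesssim(t\br\lambda)^{\alpha+1/2}$ for such $\lambda\in\mathcal O$. Cauchy's estimates now give $e^{-i\lambda t}\zeta e^{-|y|t}J(t,\lambda+iy)\in\mathcal A$, and we add this function to $A_+$.
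\end{proof}

\begin{lemma}\label{l:low}
There is $R_0\ge2$ such that, if $\Lambda\ge1$ and $\Lambda r\ge R_0$, then
\[
\int_\Lambda^{2\Lambda}|J(r,\lambda)|^2d\lambda\ge\Lambda,\qquad\int_r^{2r}|J(t,\Lambda)|^2dt\ge r .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:b}, $|J(t,\lambda)|^2=2+2\Re(\mathcal R(\lambda)e^{2i\lambda t})+O(1/(\lambda t))$ for $\lambda t\ge1$. Integrate the middle term by parts, using $|\mathcal R'(\lambda)|\lesssim\br\lambda^{-1}$ for the first integral.
\end{proof}

\section{Integral realization of $\Psi_\sigma$}\label{s:real}

Write $\Psi_\sigma=\Psi_\sigma^{\rm con}+\Psi_\sigma^{\rm dis}$, the two terms being the integral and the finite sum in the definition. For $\kappa\in\Gamma_{m,n}$, the function $U(\cdot,i\kappa)$ is a square integrable solution, so it is $O(\min\{1,t\}^{1/2}e^{-\kappa t})$. Since $\kappa\ge1>\gamma$, its norms $\|\cdot\|_{(p)}$ and $\|\cdot\|_{(p')}$ are finite. By H\"older's inequality, $\|\Psi_\sigma^{\rm dis}\|\lesssim\sup_{G\times i\Gamma_{m,n}}|\sigma|$.

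To estimate $\Psi_\sigma^{\rm con}$ we may replace $\sigma$ by $e^{-\varepsilon\lambda^2}\sigma$, $0<\varepsilon\le1$. Our bounds will be uniform in $\varepsilon$, and Fatou's lemma removes the factor. By \eqref{e:HC} and evenness, the kernel of $\Psi_\sigma^{\rm con}$ is
\begin{equation}\label{e:K}
\begin{aligned}
\mathcal K(t,u)&=\frac1{4\pi}\int_\R\sigma(t,\lambda)J(t,\lambda)J(u,-\lambda)\,d\lambda\\
&=\frac1{2\pi}\int_\R\sigma(t,\lambda)E(t,\lambda)J(u,\lambda)\,d\lambda=\frac1{2\pi}\int_\R\sigma(t,\lambda)J(t,\lambda)E(u,\lambda)\,d\lambda .
\end{aligned}
\end{equation}
We have $\Delta(t)^{\theta/2}\simeq\eta(t)e^{\theta t}$, where $\eta(t)=\min\{1,t\}^{\theta/2}$. So we must bound, on unweighted $L^p(\R_+)$, the operator with kernel $\eta(t)\eta(u)^{-1}e^{\theta(t-u)}\mathcal K(t,u)$.

Let $p\le2$. Moving the contour in the second expression in \eqref{e:K} gives
\[
\chi(t)e^{\gamma(t-u)}\mathcal K(t,u)=\frac1{2\pi}\int_\R\sigma^\gamma(t,\lambda)\big[\chi(t)e^{\gamma t}E(t,\lambda+i\gamma)\big]\big[e^{-\gamma u}J(u,\lambda+i\gamma)\big]d\lambda .
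\]
For the remainder we use the first expression, noting that $\psi_0(t)e^{\gamma t}$ and $e^{-\gamma u}$ are bounded. If $p>2$, the third expression gives
\begin{equation}\label{e:shift}
\chi(u)e^{\gamma(u-t)}\mathcal K(t,u)=\frac1{2\pi}\int_\R\sigma^\gamma(t,\lambda)\big[e^{-\gamma t}J(t,\lambda+i\gamma)\big]\big[\chi(u)e^{\gamma u}E(u,\lambda+i\gamma)\big]d\lambda ,
\end{equation}
and the remainder is treated in the same way.

Now apply Lemma \ref{l:amp}, replacing $\lambda$ by $-\lambda$ where necessary. Up to multiplications by bounded functions on the left and on the right, we obtain a finite sum of \emph{model operators}
\begin{equation}\label{e:T}
Tf(t)=\int_0^\infty\frac{\eta(t)}{\eta(u)}\Big(\int_\R e^{i\lambda(t\pm u)}\tau(t,\lambda)A(t,\lambda)B(u,\lambda)\,d\lambda\Big)f(u)\,du .
\end{equation}
Here $A,B\in\mathcal A$, and $\tau(t,\lambda)$ is $\sigma^y(t,\lambda)$ or $\sigma^y(t,-\lambda)$ with $y\in\{0,\gamma\}$.

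Put $I_0=[1/2,\infty)$ and $I_\nu=[2^{-\nu-1},2^{-\nu})$ for $\nu\ge1$. Let $T_{\nu\mu}=1_{I_\nu}T1_{I_\mu}$. The norm of $T$ on $L^p$ is at most the norm of the matrix $(\|T_{\nu\mu}\|)$ on $\ell^p$. To estimate the entries we use the majorant
\[
M_jg=\big|\mathcal F^{-1}[(\psi_jg)(2^j\,\cdot)]\big|*\br{\cdot}^{-L}.
\]
It is sublinear in $g$, and $M_jg(v)\simeq M_jg(v')$ when $|v-v'|\le2$. By Plancherel's theorem and Young's inequality,
\begin{equation}\label{e:M1}
\|\br v^sM_jg\|_{L^q(\R)}\lesssim\|g\|_{s,j},\qquad2\le q\le\infty .
\end{equation}
If $\phi$ satisfies \eqref{e:phi}, the inverse Fourier transform of $(\tilde\psi_j\phi)(2^j\cdot)$ is $O(C_0\br v^{-L})$. Hence
\begin{equation}\label{e:M2}
\Big|\int_\R e^{i\lambda v}\psi_j(\lambda)g(\lambda)\phi(\lambda)\,d\lambda\Big|\lesssim C_02^jM_jg(2^jv).
\end{equation}

\section{Analysis near the diagonal}\label{s:diag}

For $\tau$ on $\R\times\R$ let $\Op(\tau)f(t)=\frac1{2\pi}\int e^{i\lambda t}\tau(t,\lambda)\mathcal Ff(\lambda)\,d\lambda$. The next lemma combines the symbol smoothing of \cite{CM} with a pointwise estimate of Marschall's type \cite{Ma}. We include the proof in the form that we need.

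\begin{lemma}\label{l:euc}
If $s>\max\{1/2,1/p\}$, then $\|\Op(\tau)\|_{L^p(\R)\to L^p(\R)}\lesssim N(\tau)+\|\epsilon(\tau)\|_{\ell^2}$.
\end{lemma}

\begin{proof}
Choose $1<q<\min\{p,2\}$ with $sq>1$. Let $f_j=\Op(\tilde\psi_j)f$ and $f_j^*=(\mathcal M|f_j|^q)^{1/q}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. By the Fefferman--Stein inequality \cite{FS} and Littlewood--Paley theory, $\|(\sum_j|f_j^*|^2)^{1/2}\|_p\lesssim\|f\|_p$. For any function $g(t,\lambda)$, \eqref{e:M2}, H\"older's inequality and \eqref{e:M1} with exponent $q'$ give
\[
|\Op(\psi_jg)f(t)|\lesssim\|g(t)\|_{s,j}\Big(\int2^j\br{2^jv}^{-sq}|f_j(t-v)|^qdv\Big)^{1/q}\lesssim\|g(t)\|_{s,j}\,f_j^*(t).
\]

Take a Schwartz function $\phi$ with $\int\phi=1$ and $\supp\mathcal F\phi\subset[-\frac14,\frac14]$. Put $\tau_j(t)=\int\phi(v)\tau(t-2^{-j}v)\,dv$. Then $\|\tau_j(t)\|_{s,j}\lesssim N(\tau)$, and
\[
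\|\tau(t)-\tau_j(t)\|_{s,j}\le\epsilon_j(\tau)\int|\phi(v)|\br v\,dv\lesssim\epsilon_j(\tau).
\]
By the Cauchy--Schwarz inequality, $\sum_j|\Op(\psi_j(\tau-\tau_j))f|\lesssim\|\epsilon(\tau)\|_{\ell^2}(\sum_j|f_j^*|^2)^{1/2}$. For $j\ge1$, the function $\Op(\psi_j\tau_j)f$ has spectrum in $2^{j-2}\le|\xi|\le2^{j+2}$. So Littlewood--Paley theory gives
\[
\Big\|\sum_j\Op(\psi_j\tau_j)f\Big\|_p\lesssim N(\tau)\Big\|\Big(\sum_j|f_j^*|^2\Big)^{1/2}\Big\|_p .\qedhere
\]
\end{proof}

\begin{proposition}\label{p:diag}
If $s>\max\{1/2,1/p\}$ and $|\nu-\mu|\le1$, then $\|T_{\nu\mu}\|\lesssim N(\tau)+\|\epsilon(\tau)\|_{\ell^2}$.
\end{proposition}

\begin{proof}
On $I_\nu\cup I_\mu$ the weight $\eta$ is comparable to a constant, so we may drop it.

Let $\nu\ge2$, and insert $1=\psi_0(2^{-\nu}\lambda)+\chi(2^{-\nu}\lambda)$ in \eqref{e:T}. The first term has kernel $O(2^\nu N(\tau))$ on a product of intervals of length $O(2^{-\nu})$, so its norm is $O(N(\tau))$. After dilation by $2^\nu$, the second has kernel
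\[
\int_\R e^{i\lambda(t\pm u)}\tau'(t,\lambda)\tau''(u,\lambda)\,d\lambda
\]
on a subset of $[\frac18,\infty)^2$, where
\[
\tau'(t,\lambda)=\chi(\lambda)(\tau A)(2^{-\nu}t,2^\nu\lambda),\qquad\tau''(u,\lambda)=\chi(2\lambda)B(2^{-\nu}u,2^\nu\lambda).
\]
For $\nu\le1$ we neither split nor dilate, and take $\tau'=\tau A$ and $\tau''=B$. In both cases we extend $\tau'$ and $\tau''$ to the left of $1/8$ as constants in the space variable.

For $t\ge1/8$ and $|\lambda|\geq1/2$, the dilated amplitudes and their first $t$-derivatives are symbols of order zero in $\lambda$, uniformly in $\nu$. For $\nu\le1$ this holds for all $\lambda$. Hence $N(\tau')\lesssim N(\tau)$, and for $j\ge1$,
\[
\epsilon_j(\tau')\lesssim\epsilon_{j+\nu}(\tau)+2^{-j}N(\tau),
\]
with $\epsilon_j$ in place of $\epsilon_{j+\nu}$ if $\nu\le1$. Likewise $N(\tau'')\lesssim1$ and $\epsilon_j(\tau'')\lesssim2^{-j}$, for every Sobolev exponent.

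Finally, $\int e^{\pm i\lambda u}\tau''(u,\lambda)f(u)\,du=\mathcal Fg(\lambda)$, where $g$ is obtained from $f$ by the transpose of $\Op(\tau''(\cdot,\pm\,\cdot))$ and possibly a reflection. Lemma \ref{l:euc} for $p'$ gives $\|g\|_p\lesssim\|f\|_p$. The operator in question is $f\mapsto2\pi\Op(\tau')g$, and we apply Lemma \ref{l:euc} again.
\end{proof}

\section{Analysis away from the diagonal}\label{s:off}

Put
\[
w_j=\sum_{k=0}^j2^{-(j-k)/p'}\,2^{k\delta}\omega_k .
\]

\begin{proposition}\label{p:off}
Assume \eqref{e:s}, $N(\tau)\le1$ and $|\nu-\mu|\ge2$. There is $\varepsilon>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $\delta<0$, then $\|T_{\nu\mu}\|\lesssim2^{-\varepsilon|\nu-\mu|}$.
\item[(ii)] If $\delta\ge0$ and $O_j(\tau;h)\le\omega(h)$ for all $j$ and $h\le1$, then
\[
\|T_{\nu\mu}\|\lesssim2^{-\varepsilon|\nu-\mu|}+1_{\{\mu>\nu\}}2^{-\nu\delta}w_\mu .
\]
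\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal N_j$ be the norm of the operator obtained from $T_{\nu\mu}$ by inserting $\psi_j(\lambda)$ in \eqref{e:T}. Put
\[
X=2^{j-\min\{\nu,\mu\}},\qquad Y=2^{j-\max\{\nu,\mu\}}\le X/4,\qquad\uY=\min\{1,Y\},\qquad\oY=\max\{1,Y\}.
\]
Dilation by $2^j$ maps the two intervals to $\mathcal Y=[Y/2,Y)$ and to $\mathcal X$. Here $\mathcal X=[X/2,X)$, except that $\mathcal X=[X/2,\infty)$ if $\min\{\nu,\mu\}=0$. Write $g_t=\tau(2^{-j}t,\cdot)$. By \eqref{e:M2}, the dilated kernel is at most a constant times
\[
2^{(\mu-\nu)(1/p-1/2)}\min\{1,X\}^{1/2}\,\uY^{1/2}\,M_jg_t(t\pm u),
\]
and $|t\pm u|\ge\max\{t,u\}/2$. We bound $\mathcal N_j$ by the mixed norm $L^p_tL^{p'}_u$ of this function.

If $X<1$, then $\mathcal X$ is bounded. Since $M_jg_t\lesssim1$,
\[
\mathcal N_j\lesssim(X/Y)^{\gamma/2}(XY)^{1/2}X=X^2(Y/X)^{(1-\gamma)/2}.
\]
These terms sum to $O(2^{-|\nu-\mu|(1-\gamma)/2})$.

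From now on $X\ge1$. We call a bound \emph{admissible} if it is $O(X^{-\varepsilon'}\uY^{\varepsilon'})$ for some $\varepsilon'>0$. Admissible bounds sum over $j$ to $O(|\nu-\mu|2^{-\varepsilon'|\nu-\mu|})$.

\textbf{Step 1: $\nu>\mu$.} Here $t\in\mathcal Y$ and $u\in\mathcal X$. By \eqref{e:M1}, together with H\"older's inequality if $p>2$,
\[
\|M_jg_t\|_{L^{p'}(|v|\ge X/4)}\lesssim X^{-s+(1/2-1/p)_+}.
\]
Hence $\mathcal N_j\lesssim(Y/X)^{1/p-1/2}\,\uY^{1/2}Y^{1/p}X^{-s+(1/2-1/p)_+}$. For $p\le2$ this is at most $\uY^{1/2}X^{1/p-s}$. For $p>2$ it equals
\[
\uY^{2/p}\,\oY^{2/p-1/2}X^{1-2/p-s}\le\uY^{2/p}X^{\max\{1/2,\,1-2/p\}-s}.
\]
Both bounds are admissible.

\textbf{Step 2: $\mu>\nu$ and $p\ge2$.} Now $t\in\mathcal X$ and $u\in\mathcal Y$. By H\"older's inequality and \eqref{e:M1}, the $L^{p'}(\mathcal Y)$ norm of $M_jg_t(t\pm\cdot)$ is $O(Y^{1/2-1/p}t^{-s})$. Since $sp>1$,
\[
\mathcal N_j\lesssim(X/Y)^{1/p-1/2}\,\uY^{1/2}Y^{1/2-1/p}X^{1/p-s}=\uY^{1/2}(Y/X)^{1-2/p}X^{1/2-s},
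\]
which is admissible.

\textbf{Step 3: $\mu>\nu$ and $p<2$.} Let $P(t)$ be the $L^2$ norm of $M_jg_t$ over $\{v:|v-t|\le\oY\}$. On this set $\br v\ge t/2$. Since $M_jg_t$ is essentially constant on unit intervals and $p'>2$, the $L^{p'}(\mathcal Y)$ norm of $M_jg_t(t\pm\cdot)$ is $O(\uY^{1/p'}P(t))$. Therefore
\begin{equation}\label{e:NP}
\mathcal N_j\lesssim X^{1/p-1/2}\,\uY^{2/p'}\,\oY^{1/2-1/p}\|P\|_{L^p(\mathcal X)} .
\end{equation}
By \eqref{e:M1}, $P(t)\lesssim t^{-s}$. So $\mathcal N_j\lesssim X^\delta\uY^{2/p'}$, which is admissible if $\delta<0$. This proves (i).

\textbf{Step 4: the gain from regularity in $t$.} We remain in the case of Step 3, under the hypothesis of (ii). Let $k_0=\min\{j,\mu\}$, so that $k_0\ge\nu$ and $\oY=2^{j-k_0}$. Put $\tilde\omega_j=\sum_{k\le j}2^{-(j-k)/2}\omega_k$. We claim that
\begin{equation}\label{e:gain}
\|P\|_{L^p(\mathcal X)}\lesssim X^{1/p-s}\big((\oY/X)^{1/2}+\tilde\omega_{k_0}\big).
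\end{equation}

Cover $\mathcal X$ by the dyadic intervals $\mathcal X_l=[lX/2,(l+1)X/2)$, $l\ge1$. For $t\in\mathcal X_l$, let $t_k$ be the left endpoint of the dyadic interval of length $2^{j-k-1}$ that contains $t$. Write
\[
g_t=g_{t_\nu}+\sum_{\nu<k\le k_0}(g_{t_k}-g_{t_{k-1}})+(g_t-g_{t_{k_0}}),
\]
and use the sublinearity of $M_j$. The last term has norm $\|\cdot\|_{s,j}$ at most $\omega_{k_0}$. It contributes $O(X^{1/2}(lX)^{-s}\omega_{k_0})$ to $\|P\|_{L^2(\mathcal X_l)}$.

Each of the other terms has a level $k\in[\nu,k_0]$. The term of level $k$ is independent of $t$ on each of $2^{k-\nu}$ subintervals $I$ of $\mathcal X_l$. Its norm is at most $1$ if $k=\nu$ and at most $\omega_k$ if $k>\nu$. For a fixed function $g$, Fubini's theorem and \eqref{e:M1} give
\[
\int_I\int_{|v-t|\le\oY}M_jg(v)^2\,dv\,dt\lesssim\oY(lX)^{-2s}\|g\|_{s,j}^2 .
\]
Since $2^{k-\nu}\oY=2^{k-k_0}X$ and $2^{\nu-k_0}=\oY/X$, we obtain
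\[
\|P\|_{L^2(\mathcal X_l)}\lesssim X^{1/2}(lX)^{-s}\big((\oY/X)^{1/2}+\tilde\omega_{k_0}\big).
\]
H\"older's inequality on each $\mathcal X_l$ and the convergence of $\sum l^{-sp}$ give \eqref{e:gain}.

Insert \eqref{e:gain} in \eqref{e:NP}. The first term gives $X^{\delta-1/2}\,\oY^{1/p'}\uY^{2/p'}\le X^{1/p-s}\uY^{2/p'}$, which is admissible. The second gives $X^\delta\,\uY^{2/p'}\,\oY^{1/2-1/p}\tilde\omega_{k_0}$. Since $s>1/p$, we have $1/2-\delta>1/p'$, and so $2^{j\delta}\tilde\omega_j\le w_j$. The sum of the second terms over $j$ is thus at most
\[
2^{-\nu\delta}\Big(\sum_{j\le\mu}2^{-2(\mu-j)/p'}w_j+w_\mu\sum_{j>\mu}2^{(j-\mu)(1/p-s)}\Big)\lesssim2^{-\nu\delta}w_\mu .
\]
In the last step we used $w_j\le2^{(\mu-j)/p'}w_\mu$ for $j\le\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rough} and of sufficiency in Theorem \ref{t:main}]
The hypothesis of Theorem \ref{t:rough} gives \eqref{e:s} and $\delta<0$. So that theorem follows from Section \ref{s:real} and Propositions \ref{p:diag} and \ref{p:off}(i).

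Each of the conditions \eqref{e:om} implies $(\omega_j)\in\ell^2$. Hence Proposition \ref{p:diag} applies to the symbols in $\Sigma_p^{s,\omega}$. It remains to show, for $\delta\ge0$, that the matrix $1_{\{\mu>\nu\}}2^{-\nu\delta}w_\mu$ is bounded on $\ell^p$. If $\delta>0$, then $(w_\mu)\in\ell^{p'}$ by Young's inequality and $(2^{-\nu\delta})\in\ell^p$, so H\"older's inequality applies. If $\delta=0$, then $w_\mu\lesssim1/(1+\mu)$, and the claim is the dual form of Hardy's inequality.
\end{proof}

\section{Necessity of the conditions}\label{s:nec}

Suppose that $\Psi_\sigma$ is bounded for every $\sigma\in\Sigma_p^{s,\omega}$. By the uniform boundedness principle,
\begin{equation}\label{e:ub}
\|\Psi_\sigma F\|_{(p)}\lesssim\|\sigma\|_{\Sigma_p^{s,\omega}}\|F\|_{(p)} .
\end{equation}
All symbols in this section are set equal to zero on $i\Gamma_{m,n}$. All sums of symbols or test functions run over an arbitrary finite range $0\le j\le j_1$.

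\subsection{Building blocks}
Let $\phi\ge0$ be a nonzero smooth even function supported in $[-\frac12,\frac12]$. For a large integer $n_0$ put $Q(\lambda)=\lambda^{2n_0}\mathcal F\phi(\lambda)^2$. Then $Q\ge0$ on $\R$ and $Q>0$ on $[1,2]$. Define
\[
Q_j(\lambda)=Q(2^{-j}\lambda),\qquad Q_j^+(\lambda)=2^{j(\alpha+1/2)}Q_j(\lambda)c(-\lambda),\qquad Q_j^-(\lambda)=2^{-j(\alpha+1/2)}Q_j(\lambda)/c(\lambda).
\]
Because $Q$ decays rapidly and vanishes to high order at $0$, \eqref{e:c} shows that each of these three functions $h$ satisfies
\begin{equation}\label{e:Q}
|h^{(k)}(\lambda+iy)|\lesssim2^{-lk}2^{-L|l-j|},\qquad\lambda\in\supp\tilde\psi_l,\quad|y|\le\gamma,\quad k\le L .
\end{equation}

By the Paley--Wiener theorem there is $F_j\in\mathcal D$, vanishing for $t>2^{-j}$, with $\widehat F_j=2^{-j(\alpha+1/2)}Q_j$. By \eqref{e:inv}, \eqref{e:Q} and Lemma \ref{l:amp}, $|F_j(t)|\lesssim2^{3j/2}t^{1/2}$. It follows that, for $1<q<\infty$,
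\begin{equation}\label{e:test}
\Big\|\sum_jz_j2^{j(2/q-3/2)}F_j\Big\|_{(q)}^q\lesssim\sum_{\nu\ge0}\Big(\sum_{j\le\nu}2^{-2(\nu-j)/q}|z_j|\Big)^q\lesssim\sum_j|z_j|^q .
\end{equation}

Finally, suppose that symbols $\sigma_j$ satisfy
\begin{equation}\label{e:blocks}
\|\sigma_j^y(t)\|_{s,l}+2^{-j}\|\partial_t\sigma_j^y(t)\|_{s,l}\lesssim2^{-|l-j|},\qquad|y|\le\gamma .
\end{equation}
Then \eqref{e:mod} shows that $\sigma=\sum_j\omega_j\sigma_j$ has norm $O(1)$ in $\Sigma_p^{s,\omega}$.

\subsection{The condition $s>1/p$ and the cases $\delta\ge0$}
Here we may assume $p<2$. We build the symbol from the spherical function itself:
\[
\sigma_j(t,\lambda)=\chi(2^jt)(2^jt)^{-s}e^{-\gamma t}\,2^{j(\alpha+1/2)}Q_j(\lambda)U(t,\lambda).
\]
The product of the last three factors is $Q_j^+J$. By Lemma \ref{l:amp} and \eqref{e:Q}, its norm $\|\cdot\|_{s,l}$ on each horizontal line is $O(2^{-L|l-j|}e^{\gamma t}\br{2^lt}^s)$. A $t$-derivative costs a factor $2^l+1/t$. Since $2^jt\ge1$ on the support of $\sigma_j$, we get \eqref{e:blocks}.

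Let $\sigma=\sum\omega_j\sigma_j$ and $F=\sum z_j2^{j(2/p-3/2)}F_j$, with $z_j\ge0$. On the real line $U^2|c|^{-2}=|J|^2$, so every $\Psi_{\sigma_j}F_k$ is nonnegative. Keeping only the terms with $k=j$ and using Lemma \ref{l:low}, we get
\[
\Psi_\sigma F(t)\gtrsim t^{-s}e^{-\gamma t}\sum_{j:\,2^jt\ge R_0}2^{j\delta}\omega_jz_j .
\]
The weight $\Delta^{\theta/2}$ is comparable to $e^{\gamma t}$ for large $t$. So \eqref{e:ub} forces $\int_1^\infty t^{-sp}dt<\infty$, that is, $s>1/p$.

Next integrate over the intervals $I_\nu$, $\nu\ge1$, and use \eqref{e:test}. For a fixed integer $\nu_0$ we obtain
\[
\sum_{\nu\ge1}2^{-\nu\delta p}\Big(\sum_{j\ge\nu+\nu_0}2^{j\delta}\omega_jz_j\Big)^p\lesssim\sum_jz_j^p .
\]
The term $\nu=1$ shows that $(2^{j\delta}\omega_j)\in\ell^{p'}$, which is the required condition when $\delta>0$. When $\delta=0$, let $z_j=1$ for $k\le j-\nu_0<2k$ and $z_j=0$ otherwise. The terms with $\nu\le k$ give $k(k\,\omega_{2k+\nu_0})^p\lesssim k$. Since $\omega_j$ is nonincreasing, $j\omega_j$ is bounded.

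\subsection{Square summability}
We adapt the lacunary example of \cite{CM}. The symbols $\sigma_j=e^{-i2^jt}Q_j(\lambda)$ satisfy \eqref{e:blocks}. Fix a real nonzero $\xi\in C_c^\infty(1,2)$ and put $Z_k(t)=\xi(t)e^{i2^kt}$. Then $\|(\mathcal H-4^k)Z_k\|_2\lesssim2^k$.

The function $Q$ is a Schwartz function of $\lambda^2$ on $[0,\infty)$ and vanishes at $0$. Considering $j\ge k$ and $j<k$ separately, we find
\[
|Q_j(\lambda)1_\R(\lambda)-Q(2^{k-j})|\lesssim4^{-\max\{j,k\}}|\lambda^2-4^k|,\qquad\lambda\in\R\cup i\Gamma_{m,n}.
\]
By the Plancherel formula, $\|\Psi_{Q_j}Z_k-Q(2^{k-j})Z_k\|_2\lesssim2^{-\max\{j,k\}}$. Also $\int\xi^2e^{i(2^k-2^j)t}dt=O(2^{-\max\{j,k\}})$ for $j\ne k$. Hence, for $\sigma=\sum\omega_j\sigma_j$ and $F=\sum z_kZ_k$,
\[
\int\xi\,\Psi_\sigma F\,dt=Q(1)\|\xi\|_2^2\sum_j\omega_jz_j+O(\|z\|_{\ell^\infty}).
\]
Zygmund's inequality for lacunary series \cite[Chapter V]{Zy} gives $\|F\|_{(p)}\lesssim\|z\|_{\ell^2}$. Thus \eqref{e:ub} implies $(\omega_j)\in\ell^2$.

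\subsection{The condition $s>1-2/p$}
Suppose that $s\le1-2/p$, so that $p>4$. The classes decrease as $s$ increases, so we may assume $s=1-2/p=2/q-1$, where $q=p'<2$. If $\sigma$ does not depend on $t$, then $\Psi_\sigma$ is its own transpose. For such symbols \eqref{e:ub} therefore holds also with the norms $\|\cdot\|_{(q)}$.

Let $\Lambda=2^j$ be large, and put
\[
h(v)=\psi_0(v)(1+\Lambda^2v^2)^{-(2s+1)/4},\qquad\sigma(\lambda)=Q_j(\lambda)\,\Lambda\int_\R h(v)\cos(\Lambda v)\cos(\lambda v)\,dv .
\]
By \eqref{e:Q} and Plancherel's theorem,
\[
\|\sigma^y\|_{s,l}\lesssim2^{-L|l-j|}2^{-l/2}\Lambda\|\br{2^lv}^sh\|_2\lesssim\Lambda^{1/2}\|\br{\Lambda v}^sh\|_2\lesssim j^{1/2}.
\]
We have $\Psi_\sigma F_j(t)=\Lambda\int h(v)\cos(\Lambda v)W(t,v)\,dv$, where
\[
W(t,v)=\frac1{4\pi}\int_\R\cos(\lambda v)Q_j(\lambda)Q_j^-(\lambda)J(t,\lambda)\,d\lambda .
\]
Lemma \ref{l:amp}, \eqref{e:Q} and integration by parts give $|W(t,v)|\lesssim\Lambda\br{\Lambda(|v|-t)}^{-L}$. By Fourier inversion,
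\[
\int\cos(\Lambda v)W(t,v)\,dv=\tfrac12Q(1)Q_j^-(\Lambda)J(t,\Lambda),
\]
and $|Q_j^-(\Lambda)|\simeq1$. For $1/\Lambda\le t\le1$ we have
\[
|h(v)-h(t)|\lesssim(\Lambda t)^{-s-3/2}\br{\Lambda(|v|-t)}^{s+3/2}.
\]
This follows from the mean value theorem if $\big||v|-t\big|\le t/2$, and from $0\le h\le1$ otherwise. Replacing $h(v)$ by $h(t)$, we conclude that
\[
|\Psi_\sigma F_j(t)|\gtrsim\Lambda(\Lambda t)^{-s-1/2}\Big(|J(t,\Lambda)|-\frac C{\Lambda t}\Big),\qquad\frac1\Lambda\le t\le1 .
\]

Since $J$ is bounded for real $\lambda$, Lemma \ref{l:low} gives $\int_r^{2r}|J(t,\Lambda)|^qdt\gtrsim r$. So each dyadic interval $[r,2r]\subset[C'/\Lambda,1]$, with $C'$ large, contributes $\gtrsim(\Lambda r)^{2-q-sq}=1$ to $\|\Lambda^{2/q-3/2}\Psi_\sigma F_j\|_{(q)}^q$. There are $j-O(1)$ such intervals. By \eqref{e:ub} and \eqref{e:test}, $j^{1/q}\lesssim j^{1/2}$, which is false for large $j$. This completes the proof of Theorem \ref{t:main}. \qed

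\section{Multipliers}\label{s:mult}

\begin{proof}[Proof of Theorem \ref{t:mult}]
By duality we may assume $p>2$. Then \eqref{e:s} holds and $\delta<0$. Section \ref{s:real} remains valid, the contour being moved to the boundary by dominated convergence. By weak compactness, $\|\sigma^\gamma\|_{s,j}$ is bounded for $j\ge j_0$.

Suppose that $\sigma^\gamma$ is a Fourier multiplier of $L^p(\R)$. Since $\sigma$ is smooth on $\R$, Propositions \ref{p:diag} and \ref{p:off} cover the model operators with $y=0$. For $y=\gamma$ they cover the part of $\tau$ cut off by $\chi(2^{-j_0}\lambda)$. The remaining part is a constant times $T_1\Op(\tau)T_2$, where $T_1$ and $T_2$ have the kernels
\[
\eta(t)\int e^{i\lambda(t-v)}A(t,\lambda)\psi_0(2^{-j_0-1}\lambda)\,d\lambda,\qquad\eta(u)^{-1}\int e^{i\lambda(v\pm u)}B(u,\lambda)\psi_0(2^{-j_0}\lambda)\,d\lambda .
\]
Since $\eta(t)^{\pm1}\min\{1,t\}^{1/2}\le1$, these kernels are $O(\br{t-v}^{-2})$ and $O(\br{v\pm u}^{-2})$. Hence $\Psi_\sigma$ is bounded.

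Conversely, let $\Psi_\sigma$ be bounded. Then so is $\Psi_\sigma^{\rm con}$. For $f,g\in C_c^\infty(\R)$ and large $r$, put $F(u)=e^{\gamma u}f(u-r)$ and $\widetilde F(t)=e^{-\gamma t}g(t-r)$. Then $\|F\|_{(p)}\simeq\|f\|_p$ and $\|\widetilde F\|_{(p')}\simeq\|g\|_{p'}$. By Lemma \ref{l:b} and \eqref{e:J},
\begin{align*}
\int E(u,\lambda+i\gamma)F(u)\,du&=e^{i\lambda r}\mathcal Ff(-\lambda)+O(e^{-2r}\br\lambda^{-1}),\\
\int J(t,\lambda+i\gamma)\widetilde F(t)\,dt&=e^{-i\lambda r}\mathcal Fg(\lambda)+O(e^{-2\gamma r}\br\lambda^{-1}).
\end{align*}
By \eqref{e:shift}, $\int\widetilde F\,\Psi_\sigma^{\rm con}F\,dt$ therefore tends to $\frac1{2\pi}\int\sigma^\gamma(\lambda)\mathcal Fg(\lambda)\mathcal Ff(-\lambda)\,d\lambda$ as $r\to\infty$. This limit is $O(\|f\|_p\|g\|_{p'})$, so $\sigma^\gamma$ is a Fourier multiplier of $L^p(\R)$.
\end{proof}

\section{$L^2$-boundedness on symmetric spaces}\label{s:sym}

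\begin{proof}[Proof of Theorem \ref{t:sym}]
Write $N=N(\sigma)$ and $\epsilon_j=\epsilon_j(\sigma)\le2N$. Define $k_j$ by $(\psi_j\sigma(x,\cdot))(2^j\lambda)=\int k_j(x,v)e^{iv\lambda}dv$. Put $f_j=\tilde\psi_j(D)f$ and $f_{j,v}=e^{iv2^{-j}D}f_j$. Then
\[
\Psi_\sigma f(x)=\sum_j\int k_j(x,v)f_{j,v}(x)\,dv,\qquad\sum_j\|f_j\|_2^2\lesssim\|f\|_2^2 .
\]
Let $\|k\|_*=\sup_x\|\br v^sk(x,v)\|_{L^2(dv)}$. Since $s>1/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:CS}
\Big\|\int k(\cdot,v)g_v\,dv\Big\|_{L^2(\X)}\lesssim\|k\|_*\sup_v\|g_v\|_2 .
\end{equation}
Let $k_j^\flat$ be the average of $k_j$ in $x$ against a smooth radial bump of radius $2^{-j}$ and mass one. Then
\[
\|k_j^\flat\|_*\lesssim N,\qquad\|k_j-k_j^\flat\|_*+2^{-j}\|\nabla_xk_j^\flat\|_*\lesssim\epsilon_j .
\]
By \eqref{e:CS}, the differences $k_j-k_j^\flat$ contribute at most $C\sum_j\epsilon_j\|f_j\|_2\lesssim\|\epsilon\|_{\ell^2}\|f\|_2$.

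Let $u_j=\int k_j^\flat(\cdot,v)f_{j,v}\,dv$. On the spectral support of $f_j$ we have $\mathcal L\simeq4^j$, and $\|\nabla g\|_2=\|\mathcal L^{1/2}g\|_2$. So \eqref{e:CS} gives $\|\mathcal L^{1/2}u_j\|_2\lesssim2^jN\|f_j\|_2$. Moreover $f_{j,v}=\mathcal Lg_{j,v}$ with $\|\nabla g_{j,v}\|_2\lesssim2^{-j}\|f_j\|_2$. One integration by parts and \eqref{e:CS} give
\[
|(u_j,h)|\lesssim\|f_j\|_2\big(\epsilon_j\|h\|_2+2^{-j}N\|\mathcal L^{1/2}h\|_2\big).
\]
Given $h\in L^2(\X)$, let $h_j'=1_{[0,4^j]}(\mathcal L)h$ and $h_j''=h-h_j'$. Apply the last estimate to $h_j'$ and the previous one to $h_j''$. This gives
\[
\sum_j|(u_j,h)|\lesssim\sum_j\|f_j\|_2\big(\epsilon_j\|h\|_2+2^{-j}N\|\mathcal L^{1/2}h_j'\|_2+2^jN\|\mathcal L^{-1/2}h_j''\|_2\big).
\]
By the spectral theorem, $\sum_j\big(4^{-j}\|\mathcal L^{1/2}h_j'\|_2^2+4^j\|\mathcal L^{-1/2}h_j''\|_2^2\big)\lesssim\|h\|_2^2$. The Cauchy--Schwarz inequality finishes the proof.
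\end{proof}

\section*{Final remarks}
\begin{enumerate}
\item Theorem \ref{t:main} characterizes the classes of symbols that give bounded operators, not the individual symbols. Likewise, Theorem \ref{t:mult} keeps a H\"ormander condition at high frequencies.
\item Our constants depend on $m$ and $n$, and we do not treat $p=1$.
\item It is natural to ask whether the criterion of Theorem \ref{t:main} remains sufficient for arbitrary sections and for symbols that are not $K$-biinvariant. We have proved this only for $p=2$ and the trivial bundle, in Theorem \ref{t:sym}. For $p>2$ the question appears to require space-time estimates for the wave equation with sharp exponential growth in time. Such estimates are proved for radial data, and conjectured in general, by Chen, Duong, Wang and Yan \cite{CDWY}.
\end{enumerate}

\end{document}
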